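\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\RR}{\mathbb R}

\title[A short proof of phase concentration]{A short proof of phase concentration for the Kuramoto-Sakaguchi equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the phase concentration theorem of Ha, Kim, Morales and Park for the Kuramoto-Sakaguchi (K-S) equation. The theorem concerns arbitrary smooth initial data with a nonzero order parameter and a large coupling strength. It bounds the asymptotic amplitude order parameter from below, and it asserts that the density tends to zero uniformly outside a small arc around the average phase. We multiply the density by a cosine weight which vanishes at the endpoints of a moving arc. The product satisfies one linear differential inequality along characteristics, which shows both that the arc keeps its mass and that the density outside it decays. The proof also gives an explicit coupling threshold and an exponential rate.
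\end{abstract}

\maketitle

\section{Introduction} \label{sec:1}
A large population of oscillators with different natural frequencies can synchronize when the coupling is strong enough. The standard model for this phenomenon is due to Kuramoto \cite{Ku} (see \cite{A-B} for a survey). In the mean-field limit, the population is described by a probability density $f=f(\theta,\omega,t)$ of oscillators with phase $\theta\in\T:=\RR/(2\pi\mathbb Z)$ and natural frequency $\omega$, which solves the Kuramoto-Sakaguchi (K-S) equation:
\begin{equation} \label{KS}
\begin{cases}
\partial_t f+\partial_\theta(vf)=0, \qquad (\theta,\omega)\in\T\times\RR,\quad t>0, \\[1mm]
\displaystyle v=\omega-K\int_\T\sin(\theta-\theta_*)\rho(\theta_*,t)\,d\theta_*, \qquad \rho:=\int_\RR f\,d\omega, \\[3mm]
\displaystyle f(\cdot,\cdot,0)=f_0\geq0, \qquad \int_\T f_0\,d\theta=g(\omega).
\end{cases}
\end{equation}
Here $K>0$ is the coupling strength, and $g$ is a probability density supported in $[-M,M]$. We work with classical, i.e., $C^1$, solutions; see \cite{La} for their existence. The amplitude order parameter $R$ and the average phase $\phi$ are defined by
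\[
R(t)e^{{\mathrm i}\phi(t)}:=\int_\T e^{{\mathrm i}\theta}\rho(\theta,t)\,d\theta, \qquad R_0:=R(0).
\]

Ha, Kim, Morales and Park \cite[Theorem 3.3]{H-K-M-P} proved that if $R_0>0$ and $K$ is large in terms of $M$ and $1/R_0$, then $R$ is eventually close to one and $f$ tends to zero uniformly outside a small arc centered at $\phi$. This is the principal result of their paper. Its proof occupies Section 6 and five appendices there. It uses second derivative estimates for $R$, an analysis of the times at which $R$ increases and decreases, $L^2$-decay near the antipode of $\phi$, a Riccati comparison, barriers for the characteristics, and a final bootstrap.

The purpose of this paper is to replace that proof by two short lemmata. The first finds one instant at which a small arc carries a majority of the mass. The second is the main point. We let the center $\psi$ of this arc move with the mean of the coupling velocities at its two endpoints, and we keep its half-length $\alpha$ fixed. As long as the arc holds its majority, the function
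\[
f(\theta,\omega,t)\,\big(\cos\alpha-\cos(\theta-\psi(t))\big)
\]
is a subsolution of a damped transport equation on the whole circle. Inside the arc this function is nonpositive and stays so, hence the majority is never lost. Outside the arc it is nonnegative and decays exponentially, which is the desired uniform estimate. No bound on $\dot\phi$ or $\ddot R$ is needed.

The rest of this paper is organized as follows. In Section \ref{sec:2}, we derive the elementary identities that we use and review earlier work. In Section \ref{sec:3}, we state the results, and in Section \ref{sec:4} we prove them. Section \ref{sec:5} is a brief summary. Appendix \ref{App-A}, which is not needed for the main proof, covers the two companion theorems of \cite{H-K-M-P} on identical oscillators and on well-prepared data.

\bigskip

\noindent Notation: For $\theta,\theta'\in\T$, we write $|\theta-\theta'|\in[0,\pi]$ for their distance. Double integrals are taken over $\T\times[-M,M]$. Statements of \cite{H-K-M-P} are numbered as in its arXiv version of October 2016.

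\section{Preliminaries} \label{sec:2}

\subsection{Characteristics and order parameters}
We set
\begin{align*}
F(\theta,t)&:=\int_\T\sin(\theta-\theta_*)\rho(\theta_*,t)\,d\theta_*=R\sin(\theta-\phi), \\
U(\theta,t)&:=\int_\T\cos(\theta-\theta_*)\rho(\theta_*,t)\,d\theta_*=R\cos(\theta-\phi).
\end{align*}
Then $v=\omega-KF$ and $\partial_\theta F=U$. Since $|U|\leq1$, the characteristics $\dot\theta=v$, $\dot\omega=0$ exist for all time, and their flow transports the measure $f\,d\theta d\omega$. In terms of the derivative $D:=\partial_t+v\partial_\theta$ along characteristics, \eqref{KS} reads
\begin{equation} \label{Df}
Df=KUf.
\end{equation}
In particular, the sign of $f$ is constant along each characteristic, $f$ vanishes for $|\omega|>M$, and $f$ is bounded on bounded time intervals.

An integration by parts gives
\begin{equation} \label{dZ}
\frac{d}{dt}\big(Re^{{\mathrm i}\phi}\big)={\mathrm i}\iint e^{{\mathrm i}\theta}vf\,d\theta d\omega.
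\end{equation}
We multiply by $2Re^{-{\mathrm i}\phi}$, take real parts and use $2\omega F\leq KF^2+M^2/K$ to obtain
\begin{equation} \label{dR}
\frac{d}{dt}R^2=2\iint(KF^2-\omega F)f\,d\theta d\omega\geq KR^2\int_\T\sin^2(\theta-\phi)\rho\,d\theta-\frac{M^2}{K}.
\end{equation}

\subsection{Previous results}
None of the results in this subsection is used in our proofs, but several of their ideas are.

For the Kuramoto model with finitely many oscillators, Ha, Kim and Ryoo \cite{H-K-R} used the fact that a tight cluster containing a majority of the oscillators persists at large coupling. Ha and Ryoo \cite{H-R} combined this with a growth estimate for the order parameter, and obtained phase-locking as soon as $K>1.6\max_{i,j}|\omega_i-\omega_j|/R_0^2$. They also pointed out that this threshold can be carried to the mean-field limit. Our plan of first producing a majority and then trapping it is theirs, and Lemma \ref{L4.1} is a kinetic version of their first step. The inequality \eqref{dR} and the control of mass by the order parameter already appear, in similar forms, in \cite[Lemma 6.3 and Appendix C]{H-K-M-P}. Trapping a majority does not by itself bound the density elsewhere.

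For the K-S equation with identical oscillators, concentration was proved by Benedetto, Caglioti and Montemagno \cite{B-C-M}; see \cite{F-L, C-L-P-R} for extensions to spheres. For distributed frequencies, Morales and Poyato \cite{M-P} proved exponential convergence to equilibrium in the Wasserstein distance when $M/K\leq CR_0^3$. Their proof combines entropy production, $L^2$-estimates on sets transported by the flow, and inequalities of logarithmic Sobolev and Talagrand type. Convergence to equilibrium is not part of the theorem treated here, and we do not reprove it.

Finally, oscillators with a common frequency move by M\"obius transformations of the circle \cite{W-S, M-M-S}, a structure that Frouvelle and Liu \cite{F-L} exploit in the identical case. It explains the cancellation in Lemma \ref{L4.2}. We have not found that lemma in the literature.

\section{Discussion of the main results} \label{sec:3}
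Our first result is a concentration estimate with a free parameter $\alpha$, the half-length of the moving arc.

\begin{theorem} \label{T3.1}
Let $f$ be a classical solution to \eqref{KS} with $R_0>0$, and suppose that $\alpha\in(0,\frac\pi2)$ satisfies
\begin{equation} \label{H}
\frac{16M^2}{K^2R_0^3}\leq1-\cos\alpha\leq\frac{R_0}{4}.
\end{equation}
Then $R(t)>R_0/2$ for all $t\geq0$, and
\[
\liminf_{t\to\infty}R(t)\geq\cos\alpha.
\]
Moreover, for each $\varepsilon>0$ there is a constant $C_\varepsilon$, depending on the solution and on $\alpha$, such that
\[
f(\theta,\omega,t)\leq C_\varepsilon e^{-KR_0t/4} \qquad \mbox{whenever} \quad |\theta-\phi(t)|\geq2\alpha+\varepsilon.
\]
\end{theorem}

One choice of $\alpha$ gives the theorem of Ha, Kim, Morales and Park, with an explicit threshold.

\begin{theorem}[{\cite[Theorem 3.3]{H-K-M-P}}] \label{T3.2}
Let $f$ be a classical solution to \eqref{KS} with $R_0>0$ and $K\geq800M/R_0^3$. Set
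\[
R_\infty:=1+\frac MK-\sqrt{\frac{M^2}{K^2}+4\frac MK}, \qquad
\sigma:=\frac MK\,\frac{1+R_\infty}{R_\infty^2}+\frac{1-R_\infty}{R_\infty}.
\]
For $\varepsilon\in(0,1)$, let $L_\infty(t)$ be the arc centered at $\phi(t)$ of total length $\arccos\sqrt{1-\sigma^2}+\varepsilon$. Then
\[
\liminf_{t\to\infty}R(t)\geq R_\infty \qquad \mbox{and} \qquad
\lim_{t\to\infty}\big\|f(t){\mathbf 1}_{\T\setminus L_\infty(t)}\big\|_{L^\infty(\T\times\RR)}=0.
\]
As $K\to\infty$, we have $R_\infty\to1$ and $\sigma\to0$.
\end{theorem}

The proofs are given in Sections \ref{sec:4.2} and \ref{sec:4.3}.

\begin{remark}
1. The statement in \cite{H-K-M-P} asks only that $K$ be sufficiently large. Our threshold covers every $K$ allowed by the hypotheses $(\mathcal H2)$ and $(\mathcal H3)$ of the proof there. Indeed, in the notation of that paper, they imply $2\sqrt{M/(KR_0)}\leq E_2<\mu R_0/24$ and $\mu<R_0^3/32$, hence $K>10^6M/R_0^9$. Also, the proof there treats an arc of total length $2\arccos\sqrt{1-\sigma^2}+\varepsilon$. Theorem \ref{T3.2} gives the shorter arc, so it covers both readings of the word ``width''.

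\smallskip

\noindent 2. Applying Theorem \ref{T3.1} twice gives more. If $K\geq8M/R_0^2$, we may take $1-\cos\alpha=R_0/4$, so that $R(t_1)\geq2/3$ at some time $t_1$. If also $K\geq18M$, we restart at $t_1$ with $1-\cos\alpha=54M^2/K^2$. Thus
\[
\liminf_{t\to\infty}R(t)\geq1-54\frac{M^2}{K^2},
\]
and the limiting arc has length ${\mathcal O}(M/K)$. The corresponding errors in Theorem \ref{T3.2} are of order $\sqrt{M/K}$.
\end{remark}

\section{Emergence of phase concentration} \label{sec:4}
In Sections \ref{sec:4.1} and \ref{sec:4.2}, we assume the hypotheses of Theorem \ref{T3.1} and write
\[
c:=\cos\alpha, \qquad \lambda:=\frac{KR_0}{4}.
\]

\subsection{Two lemmata} \label{sec:4.1}
We first find an arc which carries a majority of the mass.

\begin{lemma} \label{L4.1}
There is a time $t_0\geq0$ such that $R\geq R_0$ on $[0,t_0]$ and
\[
(1+c)m_0-1\geq\frac58R_0, \qquad \mbox{where} \quad m_0:=\int_{|\theta-\phi(t_0)|\leq\alpha}\rho(\theta,t_0)\,d\theta.
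\]
\end{lemma}
\begin{proof}
Set $\eta:=KR_0^3(1-c)/16>0$, so that $M^2/K\leq\eta$ by \eqref{H}. Since $R\leq1$, there is a first time $t_0\geq0$ at which $\frac{d}{dt}R^2\leq\eta$, and $R$ increases up to that time. Hence \eqref{dR} yields
\[
\int_\T\sin^2(\theta-\phi(t_0))\rho(\theta,t_0)\,d\theta\leq\frac{2\eta}{KR_0^2}=\frac{R_0(1-c)}{8}.
\]
For $|x|\leq\alpha$ we have $1+\cos x\leq2$, and for $|x|>\alpha$ we have
\[
1+\cos x=\frac{\sin^2x}{1-\cos x}\leq\frac{\sin^2x}{1-c}.
\]
We put $x=\theta-\phi(t_0)$ and integrate against $\rho(\cdot,t_0)$ to get $1+R_0\leq2m_0+R_0/8$. Finally, $(1-c)m_0\leq R_0/4$ by \eqref{H}, and subtracting this gives the claim.
\end{proof}

We now set this arc in motion. For $t\geq t_0$, we define its center $\psi$ by
\begin{equation} \label{psi}
\dot\psi=-cKF(\psi,t), \qquad \psi(t_0)=\phi(t_0).
\end{equation}
The right-hand side is the mean of $-KF$ at the two points $\psi\pm\alpha$. We also set
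\[
q(\theta,t):=c-\cos(\theta-\psi(t)), \qquad a(t):=U(\psi(t),t).
\]
Thus $\{q\leq0\}$ is the arc $\{|\theta-\psi(t)|\leq\alpha\}$.

\begin{lemma} \label{L4.2}
At any time $t\geq t_0$ with $a(t)\geq R_0/2$, we have
\[
D(fq)\leq-\lambda fq \qquad \mbox{on} \quad \T\times[-M,M].
\]
\end{lemma}
\begin{proof}
Let $x:=\theta-\psi$ and $b:=F(\psi,t)$. The addition formulas give
\[
F=a\sin x+b\cos x, \qquad U=a\cos x-b\sin x.
\]
By \eqref{psi} and \eqref{Df},
\begin{align*}
Dq&=(v-\dot\psi)\sin x=(\omega-Ka\sin x+Kbq)\sin x, \\
Df&=K(a\cos x-b\sin x)f.
\end{align*}
In $D(fq)=f\,Dq+q\,Df$, the terms containing $b$ cancel. Since $\sin^2x-q\cos x=1-c\cos x$, we are left with the identity
\begin{equation} \label{key}
D(fq)=\big[\omega\sin x-Ka(1-c\cos x)\big]f.
\end{equation}
Next, we note that
\[
1-c\cos x\geq\sin\alpha\,|\sin x| \qquad \mbox{and} \qquad 1-c\cos x\geq q.
\]
The first inequality is the Cauchy-Schwarz inequality, and the second is $(1-c)(1+\cos x)\geq0$. Moreover, $M\leq\lambda\sin\alpha$, because $\sin^2\alpha\geq1-c\geq16M^2/(KR_0)^2$ by \eqref{H}. Hence $\omega\sin x\leq\lambda(1-c\cos x)$. As $Ka\geq2\lambda$, the identity \eqref{key} yields
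\[
D(fq)\leq-\lambda(1-c\cos x)f\leq-\lambda fq. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{T3.1}} \label{sec:4.2}
We split the proof into two steps.

\medskip

\noindent $\bullet$ Step A (the arc keeps its majority): Note that $a(t_0)=R(t_0)\geq R_0$. Let $[t_0,T)$ be the maximal interval on which $a>R_0/2$. On this interval, $e^{\lambda t}fq$ is nonincreasing along characteristics by Lemma \ref{L4.2}. In particular, a characteristic with $f>0$ which starts in the arc $\{q\leq0\}$ remains in it. Therefore the mass $m(t)$ of this arc is at least $m_0$, and Lemma \ref{L4.1} gives
\[
a(t)=\int_\T\cos(\theta-\psi)\rho\,d\theta\geq c\,m(t)-(1-m(t))\geq\frac58R_0, \qquad t\in[t_0,T).
\]
Since $a$ is continuous, this forces $T=\infty$. Consequently,
\begin{equation} \label{decay}
fq\leq Ce^{-\lambda t} \quad \mbox{for all}~t\geq t_0, \qquad C:=2e^{\lambda t_0}\|f(t_0)\|_{L^\infty}.
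\end{equation}

\noindent $\bullet$ Step B (from $\psi$ to $\phi$): We integrate \eqref{decay} over $\T\times[-M,M]$ to find
\[
R\cos(\psi-\phi)=a=c-\iint fq\,d\theta d\omega\geq c-4\pi MCe^{-\lambda t}.
\]
Both factors on the left lie in $(0,1]$, so each of them is at least $a$. Hence $R>R_0/2$ on $[t_0,\infty)$, as well as on $[0,t_0]$ by Lemma \ref{L4.1}, and
\[
\liminf_{t\to\infty}R(t)\geq\cos\alpha, \qquad \limsup_{t\to\infty}|\psi(t)-\phi(t)|\leq\alpha.
\]
Thus, for large $t$, the condition $|\theta-\phi(t)|\geq2\alpha+\varepsilon$ implies $|\theta-\psi(t)|\geq\alpha+\varepsilon/2$, and so $q\geq\cos\alpha-\cos(\alpha+\varepsilon/2)>0$. Dividing \eqref{decay} by $q$ gives the asserted bound on $f$ for large $t$. On the remaining bounded time interval, $f$ is bounded. \qed

\subsection{Proof of Theorem \ref{T3.2}} \label{sec:4.3}
Set $\nu:=M/K\leq R_0^3/800$ and $\alpha:=\sqrt\nu/4$. Since $\alpha^2/3\leq1-\cos\alpha\leq\alpha^2/2$, we have
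\[
\frac{16\nu^2}{R_0^3}\leq\frac{\nu}{48}\leq1-\cos\alpha\leq\frac{\nu}{32}\leq\frac{R_0}{4},
\]
so \eqref{H} holds. On the other hand, $1-R_\infty=\sqrt{\nu^2+4\nu}-\nu$ lies between $\sqrt\nu$ and $2\sqrt\nu$. This shows that $R_\infty>0.9$ and $0<\sigma<1$, and that $R_\infty\to1$ and $\sigma\to0$ as $K\to\infty$. It also yields
\[
\cos\alpha\geq1-\sqrt\nu\geq R_\infty, \qquad \arccos\sqrt{1-\sigma^2}=\arcsin\sigma\geq\sigma\geq1-R_\infty\geq4\alpha.
\]
Thus $|\theta-\phi(t)|\geq2\alpha+\varepsilon/2$ outside $L_\infty(t)$, and both assertions follow from Theorem \ref{T3.1}. \qed

\section{Conclusion} \label{sec:5}
We have derived phase concentration for the K-S equation from the growth estimate \eqref{dR}, used up to a single instant, and the identity \eqref{key}, used afterwards. The simplification comes from centering the arc at $\psi$ instead of $\phi$. With this choice, the trapping of mass and the uniform decay of the density are the two signs of one inequality. We have not optimized the constants, and we do not know whether the power $R_0^{-2}$ in the condition $K\geq8M/R_0^2$ can be improved.

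\appendix

\section{Identical oscillators and well-prepared data} \label{App-A}
For completeness, we prove the two other theorems of \cite{H-K-M-P}. Apart from the use of Theorem \ref{T3.1}, this is a condensed form of the boundary flux computation in that paper.

For $\beta\in(0,\frac\pi2)$, let $I^+_\beta(t)$ and $I^-_\beta(t)$ be the arcs of half-length $\beta$ centered at $\phi(t)$ and $\phi(t)+\pi$. When $R>0$, the relations \eqref{dZ} and $\int_\T\sin(\theta-\phi)\rho\,d\theta=0$ give
\[
\dot\phi=\frac1R\iint\omega\cos(\theta-\phi)f\,d\theta d\omega+K\int_\T\sin(\theta-\phi)\big(1-\cos(\theta-\phi)\big)\rho\,d\theta,
\]
so that $|\dot\phi|\leq M/R+K(1-R)$. Hence, whenever
\begin{equation} \label{A1}
KR\sin\beta>M+\frac MR+K(1-R),
\end{equation}
the relative velocity $v-\dot\phi$ points into $I_\beta^+$ and out of $I_\beta^-$ at their endpoints. Since $\partial_tf^p+\partial_\theta(vf^p)=(p-1)KUf^p$, we then have, for each $\omega$ and $p=1,2$,
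\begin{equation} \label{A2}
\pm\frac{d}{dt}\int_{I^\pm_\beta}f^p\,d\theta\geq(p-1)KR\cos\beta\int_{I^\pm_\beta}f^p\,d\theta.
\end{equation}

\begin{proposition}[{\cite[Theorem 3.1]{H-K-M-P}}]
Let $\rho$ be a classical solution for identical oscillators, i.e., $g$ is the Dirac mass at $0$, and let $K>0$, $R_0>0$ and $\delta\in(0,\frac\pi2)$. Then $\int_{I_\delta^+(t)}\rho\,d\theta\to1$ as $t\to\infty$, and there is $T_1\geq0$ such that
\[
\int_{I_\delta^-(t)}\rho^2\,d\theta\leq e^{-\frac12KR_0\cos\delta\,(t-T_1)}\int_{I_\delta^-(T_1)}\rho(\theta,T_1)^2\,d\theta, \qquad t\geq T_1.
\]
\end{proposition}
\begin{proof}
All our computations hold with $M=0$, with $\rho$ in place of $f$, and without the integration in $\omega$; the factor $4\pi M$ in Step B becomes $2\pi$. Every small $\alpha$ now satisfies \eqref{H}. Theorem \ref{T3.1} therefore shows that $R>R_0/2$, that $R\to1$, and that $\rho\to0$ uniformly outside $I_\delta^+$. Thus \eqref{A1} holds with $\beta=\delta$ after some time $T_1$, and \eqref{A2} with $p=2$ gives the decay.
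\end{proof}

\begin{proposition}[{\cite[Theorem 3.2]{H-K-M-P}}]
Let $\varepsilon_0\in(0,1)$, $\gamma_0\in(0,\frac\pi2)$, $K>\frac{M}{\varepsilon_0}(1+\frac1{\varepsilon_0})$ and $R_0>0$. Let $m(t)$ be the mass of $L(t):=I^+_{\pi/2-\gamma_0}(t)$, and suppose that
\[
m(0)\geq\frac{2+\varepsilon_0+\cos\gamma_0}{(1+\sin\gamma_0)(1+\cos\gamma_0)}.
\]
Then $m$ is nondecreasing, and for each $\omega$,
\[
\int_{L(t)}f^2\,d\theta\geq e^{K\varepsilon_0(\sin\gamma_0)t}\int_{L(0)}f_0^2\,d\theta.
\]
\end{proposition}
\begin{proof}
As long as $m(t)\geq m(0)$, we have
\[
R\geq(1+\sin\gamma_0)m-1\geq\frac{1+\varepsilon_0}{1+\cos\gamma_0}>\varepsilon_0.
\]
This lower bound gives $K[(1+\cos\gamma_0)R-1]\geq K\varepsilon_0>M(1+1/R)$, which is \eqref{A1} for $\beta=\frac\pi2-\gamma_0$. Conversely, as long as \eqref{A1} holds, $m$ is nondecreasing by \eqref{A2} with $p=1$. Since \eqref{A1} is an open condition on $R$, it holds for all time. The last assertion is \eqref{A2} with $p=2$.
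\end{proof}

\end{document}
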